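\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\fd}{\dim_\textup{F}}
\newcommand{\fs}{\dim_\textup{F}^{\theta}}
\newcommand{\sd}{\dim_\textup{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title{Prescribing the Fourier dimension of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there is no Marstrand projection theorem for the Fourier dimension or the Fourier spectrum, which answers a question of Fraser and de Orellana. In fact, a function $\phi\colon G(k,d)\to[0,k]$ equals $\pi\mapsto\fd\pi F$ for some compact $F\subset\R^d$ if and only if every set $\{\phi>t\}$ is $F_\sigma$. We also prove that almost every projection onto a line of a Borel set of Hausdorff dimension $s>1$ has Fourier dimension at least $\min\{1,2(s-1)\}$, and that this is sharp. The classical estimates give only $\min\{1,s-1\}$. For projections onto lines, almost sure constancy holds for all compact sets of Hausdorff dimension $s>0$ exactly when $s\geq 3/2$.
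\end{abstract}

\section{Fourier dimension and projections}

Let $1\leq k<d$ be integers and let $G(k,d)$ be the set of $k$-dimensional subspaces of $\R^d$, with its invariant probability measure. The same symbol $\pi$ stands for a subspace and for the orthogonal projection onto it. Marstrand \cite{marstrand} and Mattila \cite{mattila} proved that every Borel set $F\subseteq\R^d$ satisfies
\[
\hd\pi F\ =\ \min\{k,\hd F\}
\]
for almost all $\pi$. The box, packing and intermediate dimensions of $\pi F$ are also almost surely constant; see the survey \cite{seventy}. The Assouad dimension is not \cite{FO}, and Fraser and K\"aenm\"aki \cite{FK} showed that in the plane it can be any upper semi-continuous function of $\pi$ with values in $[0,1]$. Constancy was recently shown to fail for the Assouad spectrum too \cite{FFK}.

This leaves the Fourier dimension $\fd$, and the Fourier spectrum $\fs$ of Fraser \cite{spectrum}, which joins it to the Hausdorff dimension. Fraser and de Orellana proved that $\fs\pi F\geq\min\{k,\fs F\}$ almost surely. They asked in \cite[Question 4.4]{FdO}, for sets and for measures: \emph{is the Fourier dimension, or the Fourier spectrum at a given $\theta$, the same for almost all projections?} The problem is also recorded as open in \cite[Section 3.3]{survey} and \cite[Section 3.5]{seventy}. In terms of $s=\hd F$ alone, the best almost sure bound that we know of is
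\begin{equation}\label{old}
\fd\pi F\ \geq\ \min\{k,s-k\},
\end{equation}
which follows from the Sobolev estimates of Peres and Schlag \cite{PS} and gives constancy when $s\geq 2k$. In this paper we answer the question, describe all the functions $\pi\mapsto\fd\pi F$ arising from compact sets, and double the term $s-k$ in \eqref{old}.

We end this section with the definitions. All measures are non-zero, finite, positive, Borel and compactly supported. We write $\mathrm{e}(u)=\exp(2\pi i u)$, which is the only place where $\pi$ is a number, and we set $\widehat\nu(\xi)=\int\mathrm{e}(-\xi\cdot x)\,d\nu(x)$ and $\br{\xi}=1+|\xi|$. For $\theta\in[0,1]$, the \emph{Fourier spectrum} of a measure $\nu$ on $\R^k$ and of a non-empty set $E\subseteq\R^k$ can be written as
\begin{align*}
\fs\nu\ &=\ \sup\big\{k\theta+2a\ :\ a\in\R,\ \br{\xi}^a\,\widehat\nu(\xi)\in L^{2/\theta}(\R^k)\big\},\\
\fs E\ &=\ \sup\big\{\min\{k,\fs\nu\}\ :\ \spt\nu\subseteq E\big\},
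\end{align*}
where $2/0=\infty$. At $\theta=0$ this is the \emph{Fourier dimension}. At $\theta=1$ it is the Sobolev dimension $\sd\nu$ of a measure, and the Hausdorff dimension of a Borel set. These quantities are invariant under invertible affine maps, and those of $\pi F$ are computed inside $\pi\cong\R^k$. We have $\fd E\leq\hd E$ and, for both sets and measures,
\begin{equation}\label{compare}
\fd\ \leq\ \fs\ \leq\ \fd+\,k\theta;
\end{equation}
see \cite{spectrum} and \cite[Proposition 4.2]{CFdO}.

\section{Results}

Our first theorem says that the Fourier dimensions of the projections of a compact set are restricted only by a topological condition.

\begin{thm}\label{main1}
Let $\phi\colon G(k,d)\to[0,k]$. There is a compact set $F\subset\R^d$ with $\fd\pi F=\phi(\pi)$ for every $\pi\in G(k,d)$ if and only if $\{\pi:\phi(\pi)>t\}$ is an $F_\sigma$ set for every $t\in\R$. In that case $F$ can be chosen with $\hd F=\sup\phi$.
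\end{thm}

The condition holds for all upper semi-continuous and all lower semi-continuous functions.

\begin{cor}\label{cor1}
For every open set $U\subseteq G(k,d)$ there is a compact set $F\subset\R^d$ with $\hd F\leq k$ such that, for all $\theta\in[0,1]$, we have $\fs\pi F=k$ for $\pi\in U$ and $\fs\pi F\leq k\theta$ for $\pi\notin U$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main1} to $\phi=k\mathbf 1_U$ and use \eqref{compare}.
\end{proof}

For measures there is a simpler example of the same kind.

\begin{prop}\label{measures}
There are a measure $\mu$ on $\R^d$ and non-empty open sets $U_0,U_1\subset G(k,d)$ such that, for all $\theta\in[0,1]$, we have $\fs\pi\mu\leq k\theta$ for $\pi\in U_0$ and $\fs\pi\mu=\infty$ for $\pi\in U_1$.
\end{prop}

Thus the answer to \cite[Question 4.4]{FdO} is negative for all $k$, $d$ and $\theta$, for sets and for measures. The single exception is the case of sets with $\theta=1$, which is the Marstrand--Mattila theorem.

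The proof of Theorem \ref{main1} adapts the idea of Fraser and K\"aenm\"aki \cite{FK}. They place a pattern in a long thin rectangle aligned with the kernel of one projection, so that nearby projections see the pattern and the others do not. They repeat this on a sparse sequence of scales, returning to each direction infinitely often, and sparse scales are enough to determine the Assouad dimension. Sparse scales are also enough to destroy Fourier decay. Our pattern is a lattice of holes, bored parallel to the kernel of one projection.

The sets in Theorem \ref{main1} have Hausdorff dimension at most $k$. For larger sets there is a restriction which is stronger than \eqref{old}.

\begin{thm}\label{main2}
Let $F\subseteq\R^d$ be a Borel set with $\hd F=s>k$. For almost all $\pi\in G(k,d)$,
\begin{equation}\label{lower}
\fs\pi F\ \geq\ \min\{k,\ k\theta+(2-\theta)(s-k)\}\qquad\text{for all }\theta\in[0,1],
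\end{equation}
and in particular $\fd\pi F\geq\min\{k,2(s-k)\}$. Moreover, for $0\leq t<k$,
\begin{equation}\label{exceptional}
\hd\{\pi\in G(k,d):\fd\pi F\leq t\}\ \leq\ k(d-k)-(s-k)+t/2.
\end{equation}
\end{thm}

For example, almost every projection of a planar Borel set of dimension $3/2$ is a Salem set. Both estimates are sharp in the following range.

\begin{thm}\label{main3}
If $k<s\leq k+1$, then there is a compact set $F\subset\R^d$ with $\hd F=s$ for which \eqref{lower} is an equality for almost all $\pi$. If $k<s<k+1$ and $0<t<\min\{k,2(s-k)\}$, then there is a compact set $F\subset\R^d$ with $\hd F=s$ for which \eqref{exceptional} is an equality.
\end{thm}

Together, the three theorems determine what happens almost everywhere when the Hausdorff dimension is prescribed as well.

\begin{cor}\label{cor2}
Let $0\leq s\leq k+1$ and let $\phi\colon G(k,d)\to[0,k]$ be measurable. There is a compact set $F\subset\R^d$ with $\hd F=s$ and $\fd\pi F=\phi(\pi)$ for almost all $\pi$ if and only if
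\[
\min\{k,2(s-k)\}\ \leq\ \phi(\pi)\ \leq\ s\qquad\text{for almost all }\pi.
\]
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main2} and $\fd\pi F\leq\hd F$. For the converse, Lusin's theorem gives countably many compact subsets of $\{\phi\leq s\}$, with union of full measure, on each of which $\phi$ is continuous. Redefine $\phi$ to be $0$ off this union. Then Theorem \ref{main1} realises $\phi$ by a set $F_1$ with $\hd F_1\leq s$.

By Lemma \ref{stable} below, it remains to add to $F_1$ a compact set $F_2$ with $\hd F_2=s$ and $\fd\pi F_2\leq\phi(\pi)$ almost surely. For $s>k$ use Theorem \ref{main3}. For $s\leq k$, take a compact $X\subset\R$ of positive length with $\fd X=0$ \cite[Example 7]{EPS}. Then $X\times[0,1]^{k-1}$ has Fourier dimension $0$ in $\R^k$. Let $F_2$ be a compact subset of it of Hausdorff dimension $s$, placed in $\R^k\times\{0\}$, and note that almost every $\pi$ is injective on this subspace.
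\end{proof}

\begin{cor}\label{cor3}
Let $k\in\{1,2\}$ and $0<s\leq d$. Then $\fd\pi F$ is almost surely constant for every compact $F\subset\R^d$ with $\hd F=s$ if and only if $s\geq 3k/2$. For $s>k$ and $\theta\in(0,1)$, the same holds for $\fs\pi F$ if and only if $s\geq k(3-2\theta)/(2-\theta)$.
\end{cor}

\begin{proof}
At or above the threshold, \eqref{lower} gives the constant value $k$. Below it we have $s<k+1$. The first claim then follows from Corollary \ref{cor2}. For the second, take the union of the sets in Theorem \ref{main3} and Corollary \ref{cor1}, with $U$ a small ball, and use Lemma \ref{stable}.
\end{proof}

\section{The construction and proof of Theorem \ref{main1}}

\subsection{Preliminaries: unions and coordinates}

The following localisation argument is standard; compare \cite{EPS}.

\begin{lma}\label{stable}
If $E_1,E_2,\dots\subset\R^k$ are non-empty and compact, then $\fs\bigcup_iE_i=\sup_i\fs E_i$ for all $\theta\in[0,1]$.
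\end{lma}

\begin{proof}
Suppose $\spt\nu\subseteq\bigcup_iE_i$. By Baire's theorem there are $i$ and an open ball $B$ with $\emptyset\neq B\cap\spt\nu\subseteq E_i$. Choose a non-negative $\chi\in C_c^\infty(B)$ with $\chi\nu\neq0$. Since $\widehat{\chi\nu}=\widehat\chi*\widehat\nu$ and
\begin{equation}\label{peetre}
\br{\xi}^a\ \leq\ \br{\eta}^a\br{\xi-\eta}^{|a|},
\end{equation}
Young's inequality gives $\fs(\chi\nu)\geq\fs\nu$. This proves one inequality, and the other is trivial.
\end{proof}

Given compact sets $F_1,F_2,\dots\subset\R^d$, we \emph{glue} them by placing a homothetic copy of $F_i$ in $B(0,2^{-i})$ and adding the origin. The result $F$ is compact, and for all $\pi$ and $\theta$,
\begin{equation}\label{glue}
\hd F\ =\ \sup_i\hd F_i,\qquad \fs\pi F\ =\ \sup_i\fs\pi F_i.
\end{equation}

Next, suppose $\R^d=H\oplus H'$ with $\dim H=k$, where the sum need not be orthogonal. Use orthonormal coordinates $x\in\R^k$ on $H$ and $y\in\R^{d-k}$ on $H'$. If $\pi$ is injective on $H$, then
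\begin{equation}\label{chart}
\pi(x,y)\ =\ L_\pi(x+A_\pi y),
\end{equation}
where $L_\pi=\pi|_H$ is invertible, $\|L_\pi\|\leq1$, and $A_\pi$ is a $k\times(d-k)$ matrix. We have $\ker\pi=\{(-A_\pi y,y):y\in\R^{d-k}\}$. Hence $\pi\mapsto A_\pi$ is a diffeomorphism from an open subset of $G(k,d)$ of full measure onto the space of all such matrices.

Call a non-empty compact set $K\subset G(k,d)$ \emph{small} if there is a $k$-dimensional subspace on which every $\pi\in K$ is injective. Every compact subset of $G(k,d)$ is a finite union of small sets, and $G(k,d)$ itself is not small.

Finally, for a compact $E\subset\R^d$ and $t,C>0$, let $\mathcal G(E,t,C)$ be the set of those $\pi$ for which some probability measure $\mu$ on $E$ satisfies
\begin{equation}\label{good}
|\widehat\mu(\xi)|\ \leq\ C\br{\xi}^{-t/2}\qquad\text{for all }\xi\in\pi.
\end{equation}
The measure may depend on $\pi$. Since $\widehat{\pi\mu}=\widehat\mu|_\pi$ and every measure on $\pi E$ lifts to $E$, this says exactly that $\pi E$ carries a probability measure with the decay \eqref{good}.

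\subsection{Perforated plates}

The main step modifies a set so that its projections in $K$ do not shrink, while those in a fixed open set $J$ cannot carry a measure with a given rate of decay. It is essential that $J$ does not depend on the set being modified. The geometry is related to the Venetian blind constructions of \cite{talagrand,sundial}. The use of periodic gaps to obstruct decay goes back to work of Rajchman and Piatetski-Shapiro on sets of uniqueness; see \cite{KL}.

\begin{lma}\label{drill}
Let $K$ be small. Every $\pi_0\notin K$ has an open neighbourhood $J$ with the following property. Given a non-empty compact $E\subset\R^d$, an open $U\supset E$ and an integer $n\geq1$, there are a compact set $E'$ and an open set $U'$ with $E'\subset U'\subseteq U$ such that
\begin{enumerate}
\item[(i)] $\pi E'\supseteq\pi E$ for all $\pi\in K$;
\item[(ii)] if $\pi\in J$, then no probability measure $\nu$ supported in $\pi U'$ satisfies $|\widehat\nu(\xi)|\leq n\br{\xi}^{-1/n}$ for all $\xi\in\pi$.
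\end{enumerate}
\end{lma}

\begin{proof}
The $k$-dimensional subspaces on which all $\pi\in K$ are injective form a non-empty open set, so we can choose one, $H$, on which $\pi_0$ is also injective. Use \eqref{chart} with $H'=\ker\pi_0$. Then $A_\pi=0$ only for $\pi=\pi_0$, so there is $c\in(0,1/2)$ with $\|A_\pi\|\geq c$ on $K$. Let
\[
J\ =\ \{\pi:\pi\text{ is injective on }H\text{ and }\|A_\pi\|<c/4\}.
\]

Given $E$ and $U$, choose $\rho>0$ such that the closed $\rho$-neighbourhood $E_\rho$ lies in $U$. Choose $\eta>0$ with $2\eta(1+\|A_\pi\|)\leq\rho$ for all $\pi\in K$. Take $y_1,\dots,y_N$ such that each $(x,y)\in E$ has $|y-y_j|\leq\eta$ for some $j$. For numbers $w_1,\dots,w_N\in(0,\eta]$, to be fixed below, define the perforated plates
\begin{align*}
S_j\ &=\ \{(x,y):|y-y_j|\leq w_j,\ \dist(x,w_j\Z^k)\geq cw_j\},\\
S_j'\ &=\ \{(x,y):|y-y_j|<2w_j,\ \dist(x,w_j\Z^k)>3cw_j/4\},
\end{align*}
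and put $E'=E_\rho\cap\bigcup_jS_j$ and $U'=U\cap\bigcup_jS_j'$.

To prove (i), let $\pi\in K$ and $(x,y)\in E$, and choose $j$ with $|y-y_j|\leq\eta$. The points
\[
\big(x+A_\pi(y-y'),\,y'\big),\qquad |y'-y_j|\leq w_j,
\]
lie in $E_\rho$ and have the same projection as $(x,y)$. Their first coordinates form a compact connected set of diameter $2\|A_\pi\|w_j\geq2cw_j$. Such a set cannot be covered by pairwise disjoint open balls of radius $cw_j$. So one of these points lies in $S_j$, which proves (i).

For (ii), fix a smooth $\Z^k$-periodic function $f$ with mean $1$ which vanishes wherever $\dist(x,\Z^k)\geq c/4$. Choose $w_1,\dots,w_N$ in turn so that
\begin{equation}\label{choice}
n\sum_{\substack{m_1,\dots,m_j\in\Z^k\\ m_j\neq0}}|\widehat f(m_1)\cdots\widehat f(m_j)|\,\Big\langle\frac{m_1}{w_1}+\dots+\frac{m_j}{w_j}\Big\rangle^{-1/n}\ <\ \frac1N
\end{equation}
for $j=1,\dots,N$. This is possible because, when $w_1,\dots,w_{j-1}$ are fixed, the sum tends to $0$ as $w_j\to0$ by dominated convergence.

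Let $\pi\in J$ and suppose that $\nu$ is a measure of the kind excluded in (ii). Since $\|L_\pi\|\leq1$, its image $\nu'$ under $L_\pi^{-1}$ satisfies the same Fourier bound on $\R^k$. If $(x,y)\in S_j'$, then
\[
\dist(x+A_\pi y-A_\pi y_j,\ w_j\Z^k)\ >\ 3cw_j/4-cw_j/2\ =\ cw_j/4.
\]
Therefore $\prod_{j=1}^Nf\big((z-A_\pi y_j)/w_j\big)=0$ for all $z\in\spt\nu'$. Expand each factor in its Fourier series, with index $m_j$, and integrate against $\nu'$. The term with $m_1=\dots=m_N=0$ equals $1$. The terms whose last non-zero index is $m_j$ contribute less than $1/N$ in total absolute value, by \eqref{choice}. So the integral is non-zero, which is a contradiction.
\end{proof}

\subsection{Thinning}

The second step reduces the size of a set while keeping its good projections. It uses Kaufman's device of multiplying by a periodic function with small Fourier coefficients \cite{kaufman}.

\begin{lma}\label{thin}
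Let $E\subset\R^d$ be compact, let $U\supset E$ be open, and let $t,\delta>0$ and $C'>C>0$. There is a compact $E'\subset U$ with $\mathcal G(E',t,C')\supseteq\mathcal G(E,t,C)$ which is covered by finitely many open balls whose radii satisfy $\sum_ir_i^{t+\delta}<\delta$.
\end{lma}

\begin{proof}
Let $\psi$ be a smooth probability density compactly supported in the open unit ball of $\R^d$, and write $\psi_r(z)=r^{-d}\psi(z/r)$. For small $r>0$ let $N=\lceil r^{-t-\delta/2}\rceil$. There are $z_1,\dots,z_N\in[0,1]^d$ with
\[
\Big|\frac1N\sum_{i=1}^N\mathrm{e}(-m\cdot z_i)\Big|\ \leq\ C_d\sqrt{\frac{\log(2+|m|)}{N}}\qquad\text{for all }m\in\Z^d\setminus\{0\}.
\]
Indeed, for independent uniform points, Hoeffding's inequality bounds the probability of failure at $m$ by $4(2+|m|)^{-C_d^2/4}$, and these numbers sum to less than $1$ if $C_d$ is large. Let $f$ be the $\Z^d$-periodisation of $N^{-1}\sum_i\psi_r(\cdot-z_i)$. Then $\widehat f(0)=1$, and for $m\neq0$,
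\[
|\widehat f(m)|\ \lesssim\ r^{t/2+\delta/4}\br{m}^{\delta/8}|\widehat\psi(rm)|\ \lesssim\ r^{\delta/8}\br{m}^{-t/2}.
\]
Throughout this proof the implied constants are independent of $r$ and $\pi$.

Fix $\rho>0$ with $E_\rho\subset U$ and let $E'=E_\rho\cap\spt f$. This set is covered by $\lesssim N$ open balls of radius $r$, and $Nr^{t+\delta}\to0$ as $r\to0$. Let $\pi\in\mathcal G(E,t,C)$, let $\mu$ be as in \eqref{good}, and put $h=\mu*\psi_\rho$. Then $|\widehat h(\xi)|\leq\min\{|\widehat\mu(\xi)|,|\widehat\psi(\rho\xi)|\}$. Using \eqref{peetre}, for all $\xi\in\R^d$ we get
\[
|\widehat{hf}(\xi)-\widehat h(\xi)|\ \lesssim\ r^{\delta/8}\sum_{m\in\Z^d}\br{m}^{-t/2}|\widehat\psi(\rho(\xi-m))|\ \lesssim\ r^{\delta/8}\br{\xi}^{-t/2}.
\]
In particular $\int hf=1+O(r^{\delta/8})$. So if $r$ is small enough, independently of $\pi$, the probability density $hf/\int hf$ on $E'$ satisfies \eqref{good} with $C'$ in place of $C$.
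\end{proof}

\subsection{Construction of the basic sets}

\begin{prop}\label{block}
Let $K$ be small and $0<t<k$. There is a compact set $F\subset\R^d$ with $\hd F=t$ such that $\fd\pi F=t$ for $\pi\in K$ and $\fd\pi F=0$ for $\pi\notin K$.
\end{prop}

\begin{proof}
Countably many of the neighbourhoods in Lemma \ref{drill} cover $G(k,d)\setminus K$. List them as $J_1,J_2,\dots$, with each one occurring infinitely often. Let $E_0$ be a closed ball and let $U_0\supset E_0$ be open and bounded. Since $E_0$ supports a smooth probability density, $K\subseteq\mathcal G(E_0,t,C-1)$ for some $C>1$.

Suppose that $E_{n-1}\subset U_{n-1}$ are defined and $K\subseteq\mathcal G(E_{n-1},t,C-2^{-(n-1)})$. Apply Lemma \ref{drill} with $J_n$ and $n$ to obtain $E'\subset U'\subseteq U_{n-1}$. By (i), we still have $K\subseteq\mathcal G(E',t,C-2^{-(n-1)})$. Now Lemma \ref{thin} gives a compact $E_n\subset U'$ with $K\subseteq\mathcal G(E_n,t,C-2^{-n})$, covered by open balls with $\sum_ir_i^{t+1/n}<1/n$. Choose an open $U_n\supset E_n$ whose closure lies both in $U'$ and in the union of these balls. Let
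\[
F\ =\ \bigcap_{n\geq1}\overline{U_n}.
\]
The covers show that $\hd F\leq t$.

If $\pi\in K$, take probability measures on the sets $E_n$ satisfying \eqref{good}. Any weak limit point is supported on $F$ and satisfies \eqref{good}. Hence $t\leq\fd\pi F\leq\hd F\leq t$.

If $\fd\pi F>0$, then $\pi F$ carries a probability measure with $|\widehat\nu(\xi)|\leq n\br{\xi}^{-1/n}$ for all large $n$. By Lemma \ref{drill}(ii), $\pi\in J_n$ for only finitely many $n$, and so $\pi\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $F$ be compact. We claim that each set $\mathcal G(F,u,C)$ is closed. Suppose that $\pi_n\to\pi$ and that $\mu_n$ witnesses $\pi_n\in\mathcal G(F,u,C)$. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$ on $F$, and $\widehat{\mu_n}\to\widehat\mu$ locally uniformly. For $\xi\in\pi$ we then have $\widehat{\mu_n}(\pi_n\xi)\to\widehat\mu(\xi)$, which proves the claim. For $0\leq t<k$ it follows that
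\[
\{\pi:\fd\pi F>t\}\ =\ \bigcup_{u\in\mathbb Q\cap(t,k)}\ \bigcup_{C=1}^\infty\mathcal G(F,u,C)
\]
is $F_\sigma$. For other $t$ this set is empty or equal to $G(k,d)$.

Conversely, suppose that all the sets $\{\phi>t\}$ are $F_\sigma$. If $\phi\equiv0$, take $F=\{0\}$. Otherwise, for each rational $t\in(0,k)$ write $\{\phi>t\}$ as a countable union of small sets. This gives countably many pairs $(K_i,t_i)$ with $\phi=\sup_it_i\mathbf 1_{K_i}$. Glue the corresponding sets from Proposition \ref{block}. By \eqref{glue}, the resulting set satisfies $\fd\pi F=\phi(\pi)$ for all $\pi$ and $\hd F=\sup\phi$. \hfill\qed

\subsection{Proof of Proposition \ref{measures}}

Write $\R^d=\R^k\times\R^{d-k}$. Choose a non-zero $\psi\in C_c^\infty(\R^d)$ with $\psi,\widehat\psi\geq0$. Choose a Schwartz function $g$ on $\R^{d-k}$ with $g,\widehat g\geq0$, $\widehat g(0)=1$ and $\spt\widehat g\subseteq B(0,1)$. Let $R_j=2^{j!}$ and let $\mu$ have density
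\[
\psi(x,y)\sum_{j\geq1}2^{-j}R_j^{d-k}g(R_jy)\big(1+\operatorname{Re}\mathrm{e}(R_jx_1)\big).
\]
With $v=(1,0,\dots,0)\in\R^k$, we have
\[
\widehat\mu(\xi)\ =\ \sum_{j\geq1}\sum_{l=-1}^{1}2^{-j-|l|}\int\widehat g(\eta/R_j)\,\widehat\psi\big(\xi-(lR_jv,\eta)\big)\,d\eta,
\]
and all terms are non-negative. Consider subspaces $\pi=\{(\zeta,T\zeta):\zeta\in\R^k\}$, where $T$ is linear. Define $U_0$ by the condition $\widehat g(Tv)>0$ and $U_1$ by the condition $|Tv|>1$.

If $\pi\in U_0$, then the term with indices $j$ and $l=1$ shows that $\widehat\mu(R_jv,R_jTv)\gtrsim2^{-j}$ for large $j$. So $\fd\pi\mu=0$, and \eqref{compare} gives $\fs\pi\mu\leq k\theta$.

All the points $\omega=(lR_jv,\eta)$ which contribute to the sum lie in the closed cone $\{(uv,\eta):u=0\text{ or }|\eta|\leq|u|\}$. If $\pi\in U_1$, then $\pi$ meets this cone only at the origin, so $|\xi-\omega|\gtrsim|\xi|+|\eta|$ for $\xi\in\pi$. Hence $\widehat\mu$ decays faster than any power on $\pi$, and $\fs\pi\mu=\infty$. \hfill\qed

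\section{Large sets: proofs of Theorems \ref{main2} and \ref{main3}}

In this section $p=2/\theta$, and $q=2/(2-\theta)$ is the conjugate exponent. We write $\|u\|_\Z=\dist(u,\Z)$, and $\mathcal L$ denotes Lebesgue measure.

\subsection{Supports of Sobolev functions}

A measure on $\R^k$ of Sobolev dimension $k+\gamma$ has Fourier dimension at least $\gamma$, which is the reason for \eqref{old}. We show that its support carries another measure with twice that rate of decay. The first half of the proof is the classical argument for quasi-continuity of Sobolev functions; see \cite{AH}.

\begin{prop}\label{sobolev}
Let $\gamma>0$ and let $\nu$ be a measure on $\R^k$ with $\sd\nu>k+\gamma$. Then $\fs(\spt\nu)\geq\min\{k,k\theta+(2-\theta)\gamma\}$ for all $\theta\in[0,1]$.
\end{prop}

\begin{proof}
Choose $\eps>0$ with $\int|\widehat\nu(\xi)|^2\br{\xi}^{\gamma+2\eps}\,d\xi<\infty$. In particular, $\nu$ has a density $g\in L^2$. Let $\Phi$ be a real Schwartz function with $\widehat\Phi=1$ on $B(0,1)$ and $\spt\widehat\Phi\subseteq B(0,2)$. Put
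\[
\Phi_n(x)=2^{nk}\Phi(2^nx),\qquad g_n=g*\Phi_n,\qquad D_n=g_{n+1}-g_n.
\]
Then $g_n\to g$ in $L^2$, and $g_n(x)\to0$ for every $x\notin\spt\nu$.

Since $\widehat{D_n}$ is supported in $\{2^n\leq|\xi|\leq2^{n+2}\}$, we have $\|D_n\|_2^2\lesssim2^{-n(\gamma+2\eps)}$ and $D_n=D_n*\Phi_{n+2}$. The Cauchy--Schwarz inequality gives $|D_n|^2\lesssim|D_n|^2*|\Phi_{n+2}|$. Summing over the dyadic cubes $Q$ of side $2^{-n}$, we obtain
\[
\sum_Q\sup_Q|D_n|^2\ \lesssim\ 2^{nk}\|D_n\|_2^2\ \lesssim\ 2^{n(k-\gamma-2\eps)}.
\]
So the set $\{|D_n|>2^{-\eps n}\}$ is covered by $\lesssim2^{n(k-\gamma)}$ of these cubes. By mollifying the indicator function of the $2^{-n}$-neighbourhood of their union, we get a smooth $b_n\colon\R^k\to[0,1]$ with
\[
b_n=1\ \text{ on }\{|D_n|>2^{-\eps n}\},\qquad\mathcal L(\spt b_n)\lesssim2^{-n\gamma},\qquad\|\partial^\alpha b_n\|_\infty\lesssim_\alpha2^{n|\alpha|}.
\]

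Choose $c>0$ with $\mathcal L\{g>2c\}>2c$. Fix $N$ so large that
\[
\mathcal L\{g_N>c\}>c,\qquad\sum_{n\geq N}2^{-\eps n}<c,\qquad\sum_{n\geq N}\mathcal L(\spt b_n)<c.
\]
Let $\chi\colon\R^k\to[0,1]$ be smooth, compactly supported in the open set $\{g_N>c\}$, and equal to $1$ on a set of measure greater than $c$. Define
\[
h\ =\ \chi\prod_{n\geq N}(1-b_n)\ =\ \chi-\sum_{n\geq N}u_n,\qquad\text{where}\quad u_n\ =\ \chi\, b_n\prod_{j=N}^{n-1}(1-b_j).
\]
Then $h\geq0$, and $h=1$ on a set of positive measure. If $h(x)>0$, then $g_N(x)>c$ and $|D_n(x)|\leq2^{-\eps n}$ for all $n\geq N$. In that case $g_n(x)$ has a positive limit, and so $x\in\spt\nu$. Thus $h\,dx$ is a measure supported in $\spt\nu$.

Fix an even integer $m>\gamma$. There is a constant $C$ such that, for $0\leq i\leq m$, the derivatives of order $i$ of $b_j$ and $1-b_j$ are bounded by $(C2^j)^i$, and those of $\chi$ by $C^i$. By the Leibniz rule, the derivatives of order $i$ of $u_n$ are bounded by $(C+C\sum_{j=N}^n2^j)^i\lesssim2^{ni}$. The Hausdorff--Young inequality, applied to $(1-2^{-2n}\Delta)^{m/2}u_n$, now gives
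\[
\|\br{2^{-n}\xi}^m\,\widehat{u_n}\|_p\ \lesssim\ \mathcal L(\spt b_n)^{1/q}\ \lesssim\ 2^{-n\gamma/q}.
\]
For $0<a<\gamma/q$ we have $\br{\xi}^a\leq2^{na}\br{2^{-n}\xi}^m$, so $\sum_n\|\br{\xi}^a\,\widehat{u_n}\|_p<\infty$. Therefore $\br{\xi}^a\,\widehat h\in L^p$ for all such $a$, and $\fs(h\,dx)\geq k\theta+2\gamma/q=k\theta+(2-\theta)\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $k<s'<s$. By Frostman's lemma, $F$ supports a measure $\mu$ with $\sd\mu\geq s'$. For any measure with $\sd\mu\geq s'$ and any $u\geq0$, the theorem of Peres and Schlag \cite[Proposition 6.1]{PS}, in the form given in \cite[Theorem 5.1]{FdO}, states that
\begin{equation}\label{PS}
\hd\{\pi:\sd\pi\mu<u\}\ \leq\ \max\{0,\ k(d-k)+u-s'\}.
\end{equation}
In particular $\sd\pi\mu\geq s'$ for almost all $\pi$. Since $\spt\pi\mu\subseteq\pi F$, Proposition \ref{sobolev} gives \eqref{lower} for these $\pi$ with $s'$ in place of $s$. Now let $s'\to s$ along a sequence.

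If $\fd\pi F\leq t<k$, then Proposition \ref{sobolev} with $\theta=0$ forces $\sd\pi\mu\leq k+t/2$. Letting $u\downarrow k+t/2$ and then $s'\uparrow s$ in \eqref{PS} proves \eqref{exceptional}, whose right side is non-negative because $s\leq d$. \hfill\qed

\subsection{Narrow periodic gaps}

\begin{lma}\label{gaps}
Let $E\subset\R^k$ be compact, let $v\in\R^k\setminus\{0\}$ and let $0<\tau<1$. Suppose that there are arbitrarily large $R$ such that
\[
\|R^{1-\tau}v\cdot z\|_\Z\ \geq\ R^{-\tau}/8\qquad\text{for all }z\in E.
\]
Then $\fs E\leq k\theta+(2-\theta)\tau$ for all $\theta\in[0,1]$.
\end{lma}

\begin{proof}
If not, there are a probability measure $\nu$ on $E$ and $a>\tau/q$ such that $W(\xi)=\br{\xi}^a|\widehat\nu(\xi)|$ is in $L^p$. By decreasing $a$ we may assume that $aq<1$. If $\chi\in C_c^\infty$ equals $1$ on $E$, then $\widehat\nu=\widehat\chi*\widehat\nu$, so \eqref{peetre} gives $W\lesssim W*\br{\cdot}^{-k-1}$. When $p<\infty$, H\"older's inequality then gives $W^p\lesssim W^p*\br{\cdot}^{-k-1}$. Thus, for every $p$, the $\ell^p$ norms of $W$ on $1$-separated sets are uniformly bounded.

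Let $R$ be large and as in the hypothesis, and put $B=R^\tau$ and $M=R^{1-\tau}$. Fix $\psi\in C_c^\infty(-1/8,1/8)$ with integral $1$. The function
\[
f(u)\ =\ \sum_{j\in\Z}B\psi(B(u-j))\ =\ \sum_{m\in\Z}\widehat\psi(m/B)\,\mathrm{e}(mu)
\]
satisfies $f(Mv\cdot z)=0$ for $z\in E$. We integrate this identity against $\nu$ and use H\"older's inequality. Since the points $mMv$ are $1$-separated, we get
\begin{align*}
1\ \leq\ \sum_{m\neq0}|\widehat\psi(m/B)|\,|\widehat\nu(mMv)|\ &\lesssim\ \Big(\sum_{m\neq0}|\widehat\psi(m/B)|^q\,|mM|^{-aq}\Big)^{1/q}\\
&\lesssim\ (B^{1-aq}M^{-aq})^{1/q}\ =\ R^{\tau/q-a}.
\end{align*}
This is false for large $R$.
\end{proof}

\subsection{A planar set with gaps in many projections}

We now construct sets of dimension greater than $1$ whose projections satisfy Lemma \ref{gaps}. As in the examples of Kaufman and Mattila \cite{KM}, the construction is arithmetic. Here it serves to keep the projections away from a lattice.

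Let $R_n=2^{n!}$. We use the following estimate from \cite[Example 4.6]{falconer}. Suppose that in a Cantor construction on the line each interval of level $n-1$ contains at least $m_n\geq2$ intervals of level $n$, separated by gaps of length at least $\eps_n$, where $\eps_n$ is strictly decreasing. Then the limit set has Hausdorff dimension at least $\liminf_n\log(m_1\cdots m_{n-1})/(-\log(m_n\eps_n))$. Since $\log R_{n-2}$ and $\log\log R_n$ are both $o(\log R_{n-1})$, the dimension is at least $\alpha\in(0,1]$ whenever
\begin{equation}\label{cantor}
m_n\ \gtrsim\ \frac{R_n^\alpha}{R_{n-1}(\log R_n)^2}\qquad\text{and}\qquad\eps_n\ \gtrsim\ R_n^{-\alpha}.
\end{equation}

\begin{prop}\label{planar}
Let $0<\tau\leq\gamma<1$. There are a compact set $E\subset\R^2$ with $\hd E=1+\gamma$ and a Borel set $\Sigma\subseteq\R$ with $\hd\Sigma\geq1-\gamma+\tau$ such that, for each $\sigma\in\Sigma$, there are infinitely many $n$ with
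\begin{equation}\label{avoid}
\|R_n^{1-\tau}(y-\sigma x)\|_\Z\ \geq\ R_n^{-\tau}/8\qquad\text{for all }(x,y)\in E.
\end{equation}
If $\tau=\gamma$, then $\Sigma$ has full Lebesgue measure.
\end{prop}

\begin{proof}
Put $A_n=R_n^{\gamma-\tau}$, $B_n=R_n^\tau$ and $M_n=R_n^{1-\tau}$. These need not be integers. Let
\[
P_n\ =\ \Big\{\frac{B_n}{A_n}\cdot\frac ab\ :\ a,b\text{ coprime positive integers},\ B_n/2\leq b\leq B_n\Big\}.
\]
Distinct points of $P_n$ are at least $(A_nB_n)^{-1}=R_n^{-\gamma}$ apart. We claim that, for large $n$, every interval $I\subseteq[1,2]$ of length $|I|\geq(2nR_{n-1})^{-1}$ satisfies
\begin{equation}\label{count}
\#(P_n\cap I)\ \gtrsim\ |I|R_n^\gamma/\log R_n.
\end{equation}
Note that $|I|\geq R_n^{-o(1)}$. If $\tau<\gamma$, then each of the $\gtrsim B_n/\log B_n$ primes $b\in[B_n/2,B_n]$ contributes $\gtrsim|I|A_n$ numerators $a$ which are not multiples of $b$. If $\tau=\gamma$, then $A_n=1$, and there are $\gtrsim|I|B_n$ integers $b\in[B_n/2,B_n]$ with $B_n/b\in I$. This proves \eqref{count}.

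Fix a large $n_0$ and take $[1,2]$ as the only interval of level $n_0-1$. The intervals of level $n\geq n_0$ are those of the form $[x',x'+(nR_n)^{-1}]$, with $x'\in P_n$, which are contained in an interval of level $n-1$. Let $X$ be the limit set. Applying \eqref{count} to the left half of each interval of level $n-1$, we see that \eqref{cantor} holds with $\alpha=\gamma$. Hence $\hd X\geq\gamma$.

For $x\in X$, let $x_n\in P_n$ be the left endpoint of the interval of level $n$ containing $x$, and let $b_n(x)$ be the corresponding denominator $b$. Define
\[
E\ =\ \{(x,y)\in X\times[0,1]\ :\ \|M_nb_n(x)y\|_\Z\geq1/4\text{ for all }n\geq n_0\}.
\]
This set is compact, because each $b_n$ is locally constant on $X$. Since $R_n/2\leq M_nb_n(x)\leq R_n$, the vertical section of $E$ over any $x\in X$ contains a Cantor set satisfying \eqref{cantor} with $\alpha=1$. All these sections therefore have dimension $1$, and Marstrand's slicing inequality \cite[Corollary 7.12]{falconer} gives $\hd E\geq1+\hd X\geq1+\gamma$. For each $n$, the set $E$ is covered by $\lesssim R_n^{1+\gamma}$ squares of side $1/R_n$. So $\hd E=1+\gamma$.

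Let $\Sigma$ be the set of $\sigma\in\R$ such that
\begin{equation}\label{slopes}
\dist\Big(\sigma,\frac{A_n}{R_n}\Z\Big)\ \leq\ \frac1{32R_n}
\end{equation}
for infinitely many $n$. The numbers satisfying \eqref{slopes} for all $n\geq n_0$ contain a Cantor set for which \eqref{cantor} holds with $\alpha=1-\gamma+\tau$. This gives the bound for $\hd\Sigma$. If $\tau=\gamma$, then \eqref{slopes} holds whenever the binary digits of the fractional part of $\sigma$ in places $n!+1,\dots,n!+5$ vanish. By the Borel--Cantelli lemma this happens infinitely often for almost every $\sigma$.

Finally, suppose that \eqref{slopes} holds for some $n\geq\max\{n_0,16|\sigma|\}$, and let $\sigma_n=jA_n/R_n$, with $j\in\Z$, be the nearby lattice point. Let $(x,y)\in E$ and write $x_n=B_na/(A_nb)$ with $b=b_n(x)$. Then $M_nb\,\sigma_nx_n=ja$ is an integer, and
\[
M_nb\,|\sigma x-\sigma_nx_n|\ \leq\ R_n\Big(\frac{|\sigma|}{nR_n}+\frac2{32R_n}\Big)\ \leq\ \frac18.
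\]
Hence $b\,\|M_n(y-\sigma x)\|_\Z\geq\|M_nb(y-\sigma x)\|_\Z\geq1/8$. Since $b\leq B_n$, this proves \eqref{avoid}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Suppose first that $k<s<k+1$. Let $\gamma=s-k$ and $0<\tau\leq\gamma$, and take $E$ and $\Sigma$ from Proposition \ref{planar}. Use coordinates $(x,y,z,w)\in\R\times\R\times\R^{k-1}\times\R^{d-k-1}$, and put
\[
F\ =\ E\times[0,1]^{k-1}\times\{0\}.
\]
Then $\hd F=s$. Apply \eqref{chart} with $H$ the $(y,z)$-subspace and $H'$ the $(x,w)$-subspace, and let $-\sigma(\pi)$ be the upper left entry of $A_\pi$. On $F$, the first coordinate of $L_\pi^{-1}\pi$ is $y-\sigma(\pi)x$. So \eqref{avoid} and Lemma \ref{gaps}, applied to $L_\pi^{-1}\pi F$, show that
\[
\fs\pi F\ \leq\ k\theta+(2-\theta)\tau\qquad\text{for all }\theta\in[0,1]
\]
whenever $\sigma(\pi)\in\Sigma$. In the chart, the set of such $\pi$ is a copy of $\Sigma\times\R^{k(d-k)-1}$.

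For $\tau=\gamma$ this set has full measure, so \eqref{lower} is almost surely an equality. For $\tau=t/2$ it has dimension at least $k(d-k)-\gamma+t/2$, so \eqref{exceptional} is an equality.

For $s=k+1$, glue the sets obtained with $\tau=\gamma$ along a sequence $\gamma\uparrow1$ and use \eqref{glue}. \hfill\qed

\section{Final remarks}

If the thinning steps are left out of the proof of Proposition \ref{block}, then $\pi F\supseteq\pi E_0$ for all $\pi\in K$. So for every small $K$ there is a compact set whose projections have non-empty interior for $\pi\in K$ and Fourier dimension $0$ for all other $\pi$.

Theorem \ref{main2} and Corollary \ref{cor2} describe the almost sure behaviour of $\fd\pi F$ for every value of $\hd F$ when $k\in\{1,2,d-1\}$. For the remaining $k$ they leave out the range $k+1<\hd F<3k/2$. There the bound $2(\hd F-k)$ holds, but we do not claim that it is sharp. We have also not characterised the functions $\pi\mapsto\fs\pi F$ for a fixed $\theta\in(0,1)$.

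\end{document}
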